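\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of generic linear momentum escape]
{A Short Proof of Generic Linear Momentum Escape for Twist Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Twist maps, accelerating orbits, genericity, action minimization}

\begin{document}
\begin{abstract}
We give a short proof of Du's theorem that linear momentum escape is
$C^{1,\alpha}$-generic among smooth potential perturbations of an exact
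symplectic twist map. The hypotheses are unchanged, and persistence
under $C^0$-small changes of the potential is included.
Our perturbation is an explicit sum of cosines. We round the positions
to a lattice in the linear term of the action and minimize with free
endpoints. Two comparisons then give the required orbit segments.
The same argument shows that the momentum can follow any sequence with
small increments, with an error independent of the twist constant.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

We consider orbits of twist maps of $\mathbb T^d\times\mathbb R^d$ whose
momentum grows linearly in time. Du~\cite{Du2026} proved that such orbits
exist, with all small drift vectors, for a $C^{1,\alpha}$-open dense set
of smooth potentials. We give a simpler proof of this theorem, with the
same hypotheses and the full conclusion.

We begin with an explicit trigonometric potential. A single variational
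argument gives both the orbits and their persistence. Genericity follows
by letting the frequency of the potential tend to infinity.
The proof uses only calculus and compactness.
Section~\ref{sec:earlier} compares it with Du's proof and gives the
sources of its ideas.

\subsection{Setting and prescribed momenta}

Let $d\geq1$ and $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. We regard
functions on $\mathbb T^d$ as periodic functions on $\mathbb R^d$.
The standard basis of $\mathbb R^d$ is $e_1,\ldots,e_d$, the norm
$|\cdot|$ is Euclidean, and $\pi_p(x,p)=p$. For $0<\alpha<1$, we put
$\|U\|_{C^{1,\alpha}}=\|U\|_{C^1}+[DU]_\alpha$, where $[\,\cdot\,]_\alpha$
is the H\"older seminorm on the flat torus.

Throughout, $S$ is a diagonally periodic $C^2$ generating function with
$D_{12}S\leq-\lambda I$ and $D_{11}S,D_{22}S\leq KI$ as quadratic forms.
These are Du's hypotheses, and they are written out in
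Assumption~\ref{ass:S}. Each $V\in C^\infty(\mathbb T^d)$ determines a
diffeomorphism $F_V$ of $\mathbb T^d\times\mathbb R^d$, generated by
$S(x,y)-V(x)$. This means that its lift satisfies
\begin{equation}\label{eq:map}
 \widetilde F_V(x,p)=(y,P)
 \quad\Longleftrightarrow\quad
 \begin{cases}
 p=-D_1S(x,y)+DV(x),\\
 P=D_2S(x,y).
 \end{cases}
\end{equation}
Following~\cite{Du2026}, we say that the orbit of $z$ has
\emph{linear momentum drift} $p^*\in\mathbb R^d$ when
$\pi_pF_V^n(z)-np^*$ is bounded over $n\in\mathbb Z$.
\emph{Linear momentum escape} is the case $p^*\neq0$.

\begin{theorem}\label{thm:explicit}
Suppose that Assumption~\ref{ass:S} holds. For an integer $m\geq1$, put
\begin{equation}\label{eq:potential}
 W_m(x)=\frac{K}{4m^2}\sum_{j=1}^d\cos(2\pi m\,e_j\cdot x).
\end{equation}
Let $E\in C^\infty(\mathbb T^d)$ and
$(c_n)_{n\in\mathbb Z}\subset\mathbb R^d$ satisfy
\begin{equation}\label{eq:smallness}
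 \|E\|_\infty<\frac{K}{16m^2},\qquad
 \sup_{n\in\mathbb Z}|c_{n+1}-c_n|\leq\frac{K}{4m}.
\end{equation}
Then some $z\in\mathbb T^d\times\mathbb R^d$ satisfies
\begin{equation}\label{eq:following}
 \sup_{n\in\mathbb Z}\big|\pi_pF_{W_m+E}^{\,n}(z)-c_n\big|
 \leq\frac{\sqrt d\,K}{2}.
\end{equation}
\end{theorem}

The potentials $W_m$ tend to zero in $C^{1,\alpha}$. Hence the case
$E=0$, $c_n=np^*$ gives~\cite[Theorem~1.1]{Du2026}.
The error bound obtained there is $2\sqrt d\,K^2/\lambda$.
The bound~\eqref{eq:following} is smaller and does not involve $\lambda$.

\subsection{The genericity theorem}

The next two statements are the main result of~\cite{Du2026},
where they appear as Theorem~1.2 and Corollary~1.3.

\begin{theorem}[Du]\label{thm:robust}
Suppose that Assumption~\ref{ass:S} holds. Given
$U\in C^\infty(\mathbb T^d)$, $\varepsilon>0$, and $0<\alpha<1$, one can
find $V\in C^\infty(\mathbb T^d)$ with
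$\|V-U\|_{C^{1,\alpha}}<\varepsilon$ and $\delta,r,C>0$ with the
following property. Whenever $E\in C^\infty(\mathbb T^d)$ and
$p^*\in\mathbb R^d$ satisfy $\|E\|_\infty<\delta$ and $|p^*|\leq r$,
some $z\in\mathbb T^d\times\mathbb R^d$ satisfies
\[
 \sup_{n\in\mathbb Z}\big|\pi_pF_{V+E}^{\,n}(z)-np^*\big|\leq C.
\]
\end{theorem}

\begin{corollary}[Du]\label{cor:generic}
Suppose that Assumption~\ref{ass:S} holds. Let $\mathcal D$ be the set of
$V\in C^\infty(\mathbb T^d)$ for which every vector in some neighborhood
of $0$ is the linear momentum drift of an orbit of $F_V$.
For each $0<\alpha<1$, the set $\mathcal D$ contains a subset that is open
and dense in $C^\infty(\mathbb T^d)$ for the $C^{1,\alpha}$ norm.
\end{corollary}

Du also shows by examples that these statements can fail for the $C^2$
norm~\cite[Theorems~1.4 and~1.5]{Du2026}. Those examples are independent
of the genericity theorem, and we do not revisit them.

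\subsection{Relation to earlier work}\label{sec:earlier}

Du's proof has two stages. The first produces a globally minimizing orbit
of an auxiliary non-exact map with a constant force. It uses fixed
endpoints, so integer translations of blocks control only the differences
between momentum errors. To control the errors themselves, Du averages $S$
to a convex function, estimates the remainder and its derivative, and
chooses the endpoints by inverting the gradient of the
average~\cite[Lemmas~2.4 and~2.6]{Du2026}.
The second stage builds a potential that is concave across thin strips
and a smooth correction that cancels the force outside
them~\cite[Lemmas~2.7--2.9]{Du2026}.

We make two changes. First, the endpoints are free. We can therefore
translate a whole tail of the configuration. This alters one term of the
action and bounds the momentum error directly. The averaged function and
all estimates on it become unnecessary.
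Second, the linear term of the action involves only a nearest lattice
point to each position. It is locally constant and exerts no force.
Thus we need neither an auxiliary map nor a correction, and we do not
have to prove minimality of the limit orbit.

Several ingredients come from~\cite{Du2026}. These are an action with
time-dependent linear term, the comparison with integer translates, the
second difference that absorbs $E$, and the final compactness argument.
Section~\ref{sec:generic} also follows Du's reduction to the case $U=0$.

The underlying mechanism is due to Mather~\cite{Mather1993}, who changes
the cohomology class by closed one-forms that vanish near the minimizers.
Our rounding is a singular version of such a form, concentrated on the
faces of a grid. Minimization with free endpoints, and momentum bounds
from semiconcavity, are basic in Bernard's theory of
pseudographs~\cite{Bernard2008}. Step~2 below is an elementary discrete
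form of such a bound. The exclusion of minimizers by concavity is a
classical tool of converse KAM theory; see MacKay, Meiss, and
Stark~\cite{MMS1989}.

Lattice sequences also code the orbits of the standard map at large
parameter, in the anti-integrable limit of Aubry and
Abramovici~\cite{AubryAbramovici1990}; see
\cite[Theorem~2.1]{BolotinTreschev}. For $d=1$ and
$S(x,y)=\frac12(y-x)^2$, the scaling $(x,p)\mapsto(mx,mp)$ turns
$\widetilde F_{W_m}$ into a standard map. So in that case, for large $K$
and $E=0$, orbits like those of Theorem~\ref{thm:explicit} are well known.
Slijep\v{c}evi\'c~\cite{Slijepcevic1999} constructed accelerating orbits
for area-preserving twist maps of $\mathbb T^2$.
Further background is given in~\cite[Section~1]{Du2026}.

\subsection{Outline of the proof}

We tile $\mathbb R^d$ by cubes of side $1/m$ and label each position by
the center of a cube containing it. We minimize a finite action over
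positions and labels. Translating a tail shows that the $n$th momentum is
close to $c_n$. Moving one point shows that no intermediate position lies
on a face of its cube. The minimizer therefore gives an orbit segment,
and we let its length tend to infinity.

Section~\ref{sec:preliminaries} records standard facts about $S$.
Section~\ref{sec:explicit} proves Theorem~\ref{thm:explicit}, and
Section~\ref{sec:generic} deduces Theorem~\ref{thm:robust} and
Corollary~\ref{cor:generic}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Generating functions and twist maps}

The symbols $D_iS$ and $D_{ij}S$ denote partial gradients and Hessian
blocks with respect to the two arguments of $S$.

\begin{assumption}\label{ass:S}
We have $S\in C^2(\mathbb R^d\times\mathbb R^d)$, and
$S(x+\ell,y+\ell)=S(x,y)$ for all $\ell\in\mathbb Z^d$.
There are constants $K>\lambda>0$ such that, for all
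$x,y,\xi\in\mathbb R^d$,
\[
 \xi^{\mathsf T}D_{12}S(x,y)\xi\leq-\lambda|\xi|^2,\qquad
 \xi^{\mathsf T}D_{ii}S(x,y)\xi\leq K|\xi|^2\quad(i=1,2).
\]
\end{assumption}

We recall why $F_V$ is well defined. By the bound on $D_{12}S$, the maps
$y\mapsto D_1S(x,y)$ and $x\mapsto D_2S(x,y)$ are local diffeomorphisms
that multiply distances by at least $\lambda$. Each is thus injective
with open and closed image, hence bijective. It follows that the maps
$(x,y)\mapsto(x,p)$ and $(x,y)\mapsto(y,P)$ in~\eqref{eq:map} are $C^1$
diffeomorphisms of $\mathbb R^{2d}$. So is $\widetilde F_V$, and it
descends to $\mathbb T^d\times\mathbb R^d$ by periodicity.

\subsection{A lower bound for the generating function}

The following estimate is classical; see~\cite{MMS1989}.
We need it only to know that a minimum exists.

\begin{lemma}\label{lem:growth}
Under Assumption~\ref{ass:S}, there is a constant $M$ such that
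\[
 S(x,x+v)\geq\frac\lambda2|v|^2-M(1+|v|)\qquad(x,v\in\mathbb R^d).
\]
\end{lemma}

\begin{proof}
Let $M$ bound the periodic functions $|S(x,x)|$ and $|D_2S(x,x)|$.
For $0\leq s\leq1$, integrating the bound on $D_{12}S$ in the first
argument gives
\[
 \frac{d}{ds}S(x,x+sv)=D_2S(x,x+sv)\cdot v
 \geq D_2S(x+sv,x+sv)\cdot v+\lambda s|v|^2.
\]
The right-hand side is at least $\lambda s|v|^2-M|v|$.
Now integrate over $s\in[0,1]$.
\end{proof}

\section{Orbits with prescribed momenta}\label{sec:explicit}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Put $V=W_m+E$ and $t=1/(2m)$. Then \eqref{eq:potential}
and~\eqref{eq:smallness} read
\begin{equation}\label{eq:rescaled}
 W_m(x)=Kt^2\sum_{j=1}^d\cos\frac{\pi\,e_j\cdot x}{t},\qquad
 4\|E\|_\infty<Kt^2,\qquad
 2t|c_{n+1}-c_n|\leq Kt^2.
\end{equation}

\smallskip
\noindent\emph{Step 1. Minimizing over positions and labels.}
Consider the closed set
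\[
 X=\bigl\{(x,k)\in\mathbb R^d\times2t\mathbb Z^d:
          x-k\in[-t,t]^d\bigr\}.
\]
Since $\mathbb Z^d\subset2t\mathbb Z^d$, adding the same integer vector
to $x$ and $k$ preserves $X$. Fix $N\geq1$. For a configuration
$(x_n,k_n)_{|n|\leq N}$ of points of $X$, define
\[
 \mathcal A=\sum_{n=-N+1}^{N}
 \bigl[S(x_{n-1},x_n)-V(x_{n-1})-c_n\cdot(k_n-k_{n-1})\bigr].
\]
A summand does not change when both of its pairs are translated by the
same integer vector. In looking for a minimum, we may therefore assume
$x_0\in[0,1]^d$. The quantities $V$ and $x_n-k_n$ are bounded. By
Lemma~\ref{lem:growth}, the $n$th summand is thus bounded below and tends
to $+\infty$ with $|x_n-x_{n-1}|$. Hence the sublevel sets of the
continuous function $\mathcal A$ in $\{x_0\in[0,1]^d\}$ are compact, and
$\mathcal A$ attains its minimum on $X^{2N+1}$. Fix a minimizer and put
\[
 p_n=D_2S(x_{n-1},x_n)\qquad(-N<n\leq N).
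\]

\smallskip
\noindent\emph{Step 2. Translating a tail.}
Let $-N<n\leq N$ and $e\in\{\pm e_1,\ldots,\pm e_d\}$.
Add $e$ to $x_i$ and $k_i$ for every $i\geq n$.
Only the $n$th summand changes. By minimality and $D_{22}S\leq KI$,
\[
 0\leq S(x_{n-1},x_n+e)-S(x_{n-1},x_n)-c_n\cdot e
 \leq(p_n-c_n)\cdot e+\frac K2.
\]
Every coordinate of $p_n-c_n$ therefore lies in $[-K/2,K/2]$, and
\begin{equation}\label{eq:finite-bound}
 |p_n-c_n|\leq\frac{\sqrt d\,K}{2}.
\end{equation}

\smallskip
\noindent\emph{Step 3. Moving one point.}
Let $|n|<N$. As a function of the $n$th pair $(x,k)$ alone, $\mathcal A$
equals a constant plus
\[
 \Phi(x)+(c_{n+1}-c_n)\cdot k,\qquad\text{where }
 \Phi(x)=S(x_{n-1},x)+S(x,x_{n+1})-V(x).
\]
Suppose that $x_n$ lies on a face of the cube $k_n+[-t,t]^d$. Then
$(x_n-k_n)\cdot e=t$ for some $e=\pm e_j$. Both pairs
\[
 (x_n-te,\;k_n),\qquad(x_n+te,\;k_n+2te)
\]
belong to $X$, and neither can lower $\mathcal A$.
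The $j$th cosine in~\eqref{eq:rescaled} equals $-1$ at $x_n$ and $1$ at
$x_n\pm te$, so $W_m(x_n\pm te)=W_m(x_n)+2Kt^2$.
The sum of the two comparisons is
\begin{align*}
 0&\leq\Phi(x_n+te)+\Phi(x_n-te)-2\Phi(x_n)+2t(c_{n+1}-c_n)\cdot e\\
  &\leq2Kt^2-4Kt^2+4\|E\|_\infty+2t|c_{n+1}-c_n|.
\end{align*}
Here each of the two terms $S$ in $\Phi$ contributes at most $Kt^2$,
because $D_{11}S,D_{22}S\leq KI$.
By~\eqref{eq:rescaled}, the last line is negative, which is impossible.

So $x_n$ is an interior point of its cube. It minimizes $\Phi$ on that
cube, and hence $D\Phi(x_n)=0$. This says that
$p_n=-D_1S(x_n,x_{n+1})+DV(x_n)$. By~\eqref{eq:map},
\begin{equation}\label{eq:segment}
 \widetilde F_V(x_n,p_n)=(x_{n+1},p_{n+1})\qquad(|n|<N).
\end{equation}

\smallskip
\noindent\emph{Step 4. Letting the length tend to infinity.}
The sets
\[
 Z_N=\Bigl\{z\in\mathbb T^d\times\mathbb R^d:
 \big|\pi_pF_V^n(z)-c_n\big|\leq\tfrac12\sqrt d\,K
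 \text{ for all }|n|<N\Bigr\}
\]
are closed and decrease with $N$. The condition at $n=0$ makes them
compact. By~\eqref{eq:finite-bound} and~\eqref{eq:segment}, the set $Z_N$
contains $(x_0\bmod\mathbb Z^d,p_0)$. Thus $\bigcap_NZ_N$ is nonempty,
and each of its points satisfies~\eqref{eq:following}.
\end{proof}

\begin{remark}
For $S(x,y)=\frac12|y-x|^2$, one step of $F_{W_m}$ changes the momentum
by $-DW_m(x)$. Each coordinate of this vector is at most $\pi K/(2m)$ in
absolute value. For the potential $W_m$, the bound $K/(4m)$
in~\eqref{eq:smallness} is therefore optimal up to a factor $2\pi$.
\end{remark}

\section{Density and openness}\label{sec:generic}

It remains to apply Theorem~\ref{thm:explicit} with large $m$ to the
generating function $S(x,y)-U(x)$.

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
Assumption~\ref{ass:S} holds for $S(x,y)-U(x)$ with the constants
$\lambda$ and $K_U=K+\|D^2U\|_\infty$. Define $W_m$
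by~\eqref{eq:potential} with $K_U$ in place of $K$. Then
$\|W_m\|_{C^1}=O(1/m)$ and $\|D^2W_m\|_\infty=\pi^2K_U$, so
\[
 [DW_m]_\alpha
 \leq\bigl(2\|DW_m\|_\infty\bigr)^{1-\alpha}\|D^2W_m\|_\infty^\alpha
 =O(m^{\alpha-1}).
\]
Choose $m$ with $\|W_m\|_{C^{1,\alpha}}<\varepsilon$, and put
\[
 V=U+W_m,\qquad\delta=\frac{K_U}{16m^2},\qquad
 r=\frac{K_U}{4m},\qquad C=\frac{\sqrt d\,K_U}{2}.
\]
Perturbing $S-U$ by the potential $W_m+E$ gives the map $F_{V+E}$.
The conclusion is now Theorem~\ref{thm:explicit} for $S-U$ and
$c_n=np^*$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
Let $\mathcal O$ be the interior of $\mathcal D$ in
$C^\infty(\mathbb T^d)$ for the uniform norm. It is also open for the
stronger $C^{1,\alpha}$ norm. Every potential $V$ given by
Theorem~\ref{thm:robust} lies in $\mathcal O$, so $\mathcal O$ is dense
for the $C^{1,\alpha}$ norm.
\end{proof}

\end{document}
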